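# Asymmetric Leptoquark Pair Production at LHC beyond Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the QCD description of quark-quark initiated, $t$-channel leptoquark pair production at LHC from next-to-leading order (NLO) to next-to-next-to-leading logarithmic (NNLL) accuracy. The missing ingredient is the one-loop hard coefficient at threshold. We obtain it in closed form for arbitrary leptoquark masses and every color channel. It contains box diagrams that drop out of the known NLO cross section. We also derive all threshold-enhanced terms of the next-to-next-to-leading order (NNLO) partonic cross section. In a case study based on the large-moment approximation, the new terms raise the rate by about 6% and reduce its scale dependence from about 6% to about 1%.

## 1 Introduction

Scalar leptoquarks appear in models of unification, neutrino mass, and flavor [1], and pair production is one of the main ways to look for them at LHC [2]. The resulting limits depend on the accuracy of the predicted cross section. For the QCD driven process it is known at NLO [3], and soft-gluon effects have been resummed at NNLL accuracy [4].

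Doršner, Fajfer, and Lejlić [5] pointed out that two leptoquarks which couple to a common lepton, and whose fermion numbers differ by two, can be produced in quark-quark collisions through $t$-channel lepton exchange. They found at leading order (LO) that this can raise the pair production rate by a factor of ten to a hundred. All such asymmetric channels were classified in Ref. [6]. Their NLO corrections were computed numerically in Ref. [7], which is the most accurate treatment we know of. The resummation in Ref. [4] covers only the pure QCD part of the conventional process. The channel that can dominate the signal is therefore known less accurately than the one it supersedes.

We close this gap analytically. Our main results are the hard coefficient of Eq. (2.18), the resummed cross section of Eq. (2.19), and the NNLO expansion of Eq. (2.23). The closest existing hard coefficients are those for $S$-wave squark and gluino production [8]. They do not apply here, because of two general features of the process.

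The first feature is angular momentum. The lepton line is chiral, so the massless incoming partons carry one unit of angular momentum along the beam. Two scalars thus cannot be produced in an $S$ wave, at any order in $\alpha_s$, and the threshold is dominated by the $P$ wave.

The second feature is color. The lepton carries none, so the Born cross section populates each representation $R$ of the pair with weight $\dim R/9$. A gluon exchanged between the two colored lines comes with the factor $D_R=C_R/2-C_F$, where $C_R$ is the quadratic Casimir and $C_F=4/3$. Explicitly,

$$D_{\bar 3}=-\tfrac23,\quad D_6=\tfrac13,\qquad D_1=-\tfrac43,\quad D_8=\tfrac16,\qquad \langle D_R\rangle=0,\quad\langle D_R^2\rangle=\tfrac29 . \tag{1.1}$$

The first two values refer to $qq'$ initial states and the next two to $q\bar q'$. The averages use the Born weights and hold in both cases. As in vector boson fusion [9], gluon exchange between the lines does not contribute to the NLO cross section, so it cannot be extracted from the results of Ref. [7]. Resummation needs it, since soft and Coulomb gluons weight the representations differently.

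We now work this out for the scenario of Ref. [5], in a form that also covers the other asymmetric channels.

## 2 Case Study

We consider the $S_1$-$R_2$ scenario with

$$\mathcal L\supset y_1\,\bar\mu_R u_L R_2^{+5/3\,*}+y_1\,\bar\mu_R d_L R_2^{+2/3\,*}+y_2\,\bar u_R^C\mu_R S_1^{+1/3}+\text{h.c.} \tag{2.1}$$

The processes $uu\to R_2^{+5/3}S_1^{+1/3\,*}$ and $du\to R_2^{+2/3}S_1^{+1/3\,*}$ are both of the form $q_1(p_1)q_2(p_2)\to\mathrm{LQ}_1(k_1)\mathrm{LQ}_2(k_2)$. We treat the leptoquarks as stable, with pole masses $m_1$ and $m_2$. The Yukawa couplings are $\overline{\rm MS}$ parameters at the common renormalization and factorization scale $\mu$.

With $q=p_1-k_1$, $t=q^2$, and Mandelstam variables $s$ and $u$, we define

$$M=m_1+m_2,\quad x_i=\frac{m_i}{M},\quad \kappa=\frac{m_1}{m_2},\quad \beta^2=1-\frac{M^2}{s},\quad \Lambda=\ln\frac{\mu^2}{M^2}.$$

The Born amplitude is proportional to $\bar v(p_2)\!\not\!q\,u(p_1)/t$, with chiral spinors. For each assignment of $q_1$ and $q_2$ to the beams it gives

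$$\sigma_0=\frac{|y_1y_2|^2\,\bar s}{64\pi s^2}\left[\ln\frac{1+\bar\beta}{1-\bar\beta}-2\bar\beta\right]\ \xrightarrow{\ \beta\to0\ }\ \frac{|y_1y_2|^2\beta^3}{48\pi M\sqrt{m_1m_2}}, \tag{2.2}$$

where $\bar s=s-m_1^2-m_2^2$ and $\bar\beta^2=1-4m_1^2m_2^2/\bar s^2$.

**The one-loop amplitude.** We use Feynman gauge in $4-2\epsilon$ dimensions. The corrected amplitude will turn out to be the Born one multiplied by

$$1+\frac{\alpha_s}{4\pi}\big[C_F(V_1+V_2)+D_RB\big], \tag{2.3}$$

where $V_i$ are the vertex corrections and $B$ is the sum of four boxes. The hard part of this factor is obtained by setting $s=M^2$ and $t=u=-m_1m_2$ before integration [10].

The loop measure is $[d\ell]=e^{\gamma_E\epsilon}\mu^{2\epsilon}d^{4-2\epsilon}\ell/(i\pi^{2-\epsilon})$. An integral with $n$ propagators then equals $(-1)^nJ[1]$, where

$$J[P]=e^{\gamma_E\epsilon}\mu^{2\epsilon}\,\Gamma(n-2+\epsilon)\int d^na\ \delta\Big(1-\sum_j a_j\Big)\,P(a)\,(F-i0)^{2-\epsilon-n}$$

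and $F$ is the Feynman polynomial. We omit the argument when $P=1$.

Consider first a vertex with quark momentum $p$ and leptoquark momentum $k$, and let $W=2p\cdot k=m^2-t$. Acting on $u(p)$, its numerator is

$$(\not\!p-\not\!\ell)(2\!\not\!k-\not\!\ell)=2W-2\!\not\!\ell\not\!k+(p-\ell)^2 .$$

The Feynman polynomial is $F=a(Wa'+m^2a)$, where $a$ and $a'$ belong to the leptoquark and quark propagators. The three terms give $-2T$, $2J[Wa'+m^2a]$, and a bubble, with

$$T\equiv WJ=\Big(\frac{\mu^2}{W}\Big)^{\epsilon}\left[\frac1{2\epsilon^2}+\frac1{2\epsilon}\ln\frac{m^2}{W}-\mathrm{Li}_2\Big(1-\frac{m^2}{W}\Big)-\frac14\ln^2\frac{m^2}{W}+\frac{\pi^2}{24}\right]. \tag{2.4}$$

Here $J[Wa'+m^2a]=-1/\epsilon-2+\ln(W/\mu^2)$, and the bubble is $1/\epsilon+2-\ln(m^2/\mu^2)$. The on-shell wave function corrections of the massless quark and of the scalar vanish in this gauge and regularization. The Yukawa counterterm is $-3/(2\epsilon)$. Hence

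$$V=-2T-\frac5{2\epsilon}-2+\ln\frac{W^2}{m^2\mu^2}.$$

At $t=0$ this is the vertex that enters resonant leptoquark production [11]. At threshold $W_i=m_iM$, and the reflection formula for $\mathrm{Li}_2$ gives

$$T_1+T_2=\frac1{\epsilon^2}+\frac\Lambda\epsilon+\frac{\Lambda^2}2-\frac{\ln^2\kappa}{2}-\frac{\pi^2}{12},$$

$$V_1+V_2=-\frac2{\epsilon^2}-\frac{2\Lambda+5}{\epsilon}-\Lambda^2-2\Lambda-4+\frac{\pi^2}6+\ln^2\kappa . \tag{2.5}$$

For the boxes we label the gluon, leptoquark, quark, and lepton denominators as

$$\Delta_0=\ell^2,\quad\Delta_1=(\ell+k_1)^2-m_1^2,\quad\Delta_2=(\ell-k_2)^2-m_2^2,$$
$$\Delta_3=(\ell-p_1)^2,\quad\Delta_4=(\ell+p_2)^2,\quad\Delta_5=(\ell-q)^2 .$$

Their sum is

$$B\,\frac{\bar v\!\not\!q\,u}{t}=\int\frac{[d\ell]}{\Delta_0\Delta_5}\ \bar v\left[\frac{(2k_2-\ell)^\nu}{\Delta_2}+\frac{\gamma^\nu(\not\!p_2+\not\!\ell)}{\Delta_4}\right](\not\!q-\not\!\ell)\left[\frac{(2k_1+\ell)_\nu}{\Delta_1}+\frac{(\not\!p_1-\not\!\ell)\gamma_\nu}{\Delta_3}\right]u . \tag{2.6}$$

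Each bracket is a conserved current, which fixes the relative signs. Between the spinors, the Dirac equation reduces the numerators over $\Delta_1\Delta_2$, $\Delta_2\Delta_3$, and $\Delta_3\Delta_4$ to

$$\begin{aligned}
N_{12}&=(4k_1\!\cdot\!k_2+\Delta_0-\Delta_1-\Delta_2)(\not\!q-\not\!\ell),\\
N_{23}&=(4p_1\!\cdot\!k_2+\Delta_3)(\not\!q-\not\!\ell)+2\Delta_2\!\not\!q+2m_2^2\!\not\!\ell,\\
N_{34}&=2(s+\Delta_0-\Delta_3-\Delta_4)\!\not\!q+2(u-\Delta_5)\!\not\!\ell .
\end{aligned} \tag{2.7}$$

The numerator $N_{14}$ follows from $N_{23}$ by exchanging the two lines, which we denote by $1\leftrightarrow2$. In $N_{34}$ we dropped the term $-2\epsilon\!\not\!\ell(\not\!q-\not\!\ell)\!\not\!\ell$. Its integral is finite, because it converges in the ultraviolet and the numerator vanishes in the soft and collinear limits.

Only vector integrals remain. Since $\not\!p_1$ and $\not\!p_2$ vanish between the spinors, Feynman parametrization replaces $\not\!\ell$ with $(a_1+a_2+a_5)\!\not\!q$, which establishes the form of Eq. (2.3). We label each $J$ by its propagators. The triangles $025$, $015$, $035$, and $045$ cancel between diagrams, while $125$ and $034$ have zero coefficient. For arbitrary kinematics we are left with

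$$\begin{aligned}\frac Bt={}&4k_1\!\cdot\!k_2\,J_{0125}[a_0]+\Big\{2(m_2^2-u)J_{0235}+2uJ_{0235}[a_2+a_5]+(1\leftrightarrow2)\Big\}\\&+2sJ_{0345}+2uJ_{0345}[a_5]-2J_{345}.\end{aligned} \tag{2.8}$$

**The integrals at threshold.** We temporarily set $m_1m_2=\mu^2=1$. Then $t=u=-1$, $m_1^2=\kappa$, and $s=1/(x_1x_2)$. We abbreviate

$$Z=1+\kappa+\kappa^2,\qquad z_i=\frac{m_i^2}{m_1^2+m_1m_2+m_2^2},\qquad H=-x_1\ln x_1-x_2\ln x_2 .$$

The Feynman polynomials are

$$\begin{aligned}
F_{0125}&=a_5(1-a_5)+(\kappa-1)a_5a+\kappa a^2,\qquad a=a_1-a_2/\kappa,\\
F_{0235}&=a_0a_5+a_2a_3/x_1-\kappa a_3a_5+a_2(a_2+a_5)/\kappa,\\
F_{0345}&=a_0a_5-sa_3a_4-\kappa a_3a_5-a_4a_5/\kappa .
\end{aligned} \tag{2.9}$$

We start with $J_{0125}[a_0]$. For $a>0$, integrating $a_0$ over $a_2$ at fixed $a$ and $a_5$ gives $x_1(1-a-a_5)^2/2$. The region $a<0$ is the mirror image. We put $a_5=\lambda x$ and $a=\lambda(1-x)$, integrate over $x$, and substitute $w=\lambda/(1-\lambda)$. This gives

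$$J_{0125}[a_0]=e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\frac{x_1}2\int_0^\infty\! \frac{dw\,w^{-1-\epsilon}}{(1+w)^{1-2\epsilon}}\left[(\kappa w)^{-1-\epsilon}+\frac{(\kappa w)^{-\epsilon}-1}{1-\kappa w}\right]+(1\leftrightarrow2).$$

The first term integrates to the beta function $\kappa^{-1-\epsilon}/[2\epsilon(1+2\epsilon)]$. The second is of order $\epsilon$ except near $w=0$, and gives $1/(2\epsilon)+\frac12\ln\kappa$. Therefore

$$J_{0125}[a_0]=\frac1{2\epsilon}-\frac12+\frac{x_1-x_2}{2}\ln\kappa . \tag{2.10}$$

The two scalar boxes are special values of integrals tabulated in Ref. [12], but at threshold they are simple to derive. There we have the identities

$$1=\kappa\Delta_0+\Delta_3-\kappa\Delta_2-\Delta_5=x_2\Delta_3+x_1\Delta_4-\Delta_5 .$$

Inserting them yields

$$\frac{J_{0235}}{x_1}=T_2+\frac{J_{035}}{x_2}-\frac{J_{025}}{x_1}-\frac{J_{235}}{x_2},\qquad sJ_{0345}=sJ_{034}-\frac{J_{035}}{x_2}-\frac{J_{045}}{x_1}. \tag{2.11}$$

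The triangles $J_{035}$ and $J_{045}$ cancel in Eq. (2.8). The massless triangle is

$$-sJ_{034}=\frac1{\epsilon^2}-\frac{\ln s-i\pi}{\epsilon}+\frac{(\ln s-i\pi)^2}2-\frac{\pi^2}{12}.$$

In $J_{025}$ and $J_{235}$ we put $a_2=\lambda x$ and $a_5=\lambda(1-x)$. Then $F=\lambda[(1-\lambda)f+\lambda x/\kappa]$, with $f=1-x$ and $f=Zx/\kappa-\kappa$, respectively. Integrating over $\lambda$ and substituting $w=\kappa f/x$ gives

$$\frac{J_{025}}{x_1}=\int_0^\infty\!\frac{(1+\kappa)\ln w\,dw}{(w-1)(w+\kappa)}=\frac{\pi^2+\ln^2\kappa}2,\qquad \frac{J_{235}}{x_2}=\int_{-\infty}^{1+\kappa}\!dw\left[\frac{\ln(w-i0)}{w-1}-\frac{\ln(w-i0)}{w-Z}\right]. \tag{2.12}$$

The real part of the last integral is $-\mathrm{Li}_2(-\kappa)+\mathrm{Li}_2(z_1)-2\ln\kappa\ln Z+\frac12\ln^2Z$. By the inversion formula for $\mathrm{Li}_2$,

$$\mathrm{Re}\left[\frac{J_{235}}{x_2}+(1\leftrightarrow2)\right]=\frac{\pi^2}6-\frac32\ln^2\kappa+\ln z_1\ln z_2+\mathrm{Li}_2(z_1)+\mathrm{Li}_2(z_2). \tag{2.13}$$

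The remaining integrals are finite. We write them projectively, with the weight $(\sum_j a_j)^{-1}$. In $J_{0235}[a_2+a_5]$ we fix $a_2+a_5=1$ and set $a_2=x_1+x_2w$. The coefficients of $a_0$, $1$, and $a_3$ in $F$ are then $x_2(1-w)$, $x_2(1+w/\kappa)$, and $x_2(1+Zw/\kappa)$. Integration over $a_0$ and $a_3$ gives the second divided difference of $-\ln$ at these three points. One integration by parts then yields

$$\begin{aligned}J_{0235}[a_2+a_5]&=-x_1\int_{-\kappa}^1\frac{dw}{w^2}\left[x_1\ln(1-w)-\ln\Big(1+\frac w\kappa\Big)+x_2\ln\Big(1+\frac{Zw}\kappa-i0\Big)\right]\\&=H+i\pi x_1 .\end{aligned} \tag{2.14}$$

In the last two integrals we fix $a_5=1$ and integrate over $a_0$ where it is present. We then substitute $\eta_1=x_1/(1+a_3/x_2)$ and $\eta_2=x_2/(1+a_4/x_1)$, so that $0<\eta_i<x_i$. With $\eta=\eta_1+\eta_2$,

$$\begin{aligned}J_{0345}[a_5]&=\int d\eta_1d\eta_2\left[\ln\frac{1-\eta}{\eta}-i\pi-\frac1{1-\eta}\right]=-H-i\pi x_1x_2,\\ J_{345}&=-\int\frac{d\eta_1d\eta_2}{\eta(1-\eta)}=-2H .\end{aligned} \tag{2.15}$$

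Here we used the symmetry $\eta_i\to x_i-\eta_i$ and $\int d\eta_1d\eta_2/\eta=H$.

We can now assemble Eq. (2.8):

$$\begin{aligned}B={}&-4J_{0125}[a_0]-2(T_1+T_2)-2sJ_{034}+2J_{0345}[a_5]+2J_{345}\\&+2\left\{\frac{J_{025}}{x_1}+\frac{J_{235}}{x_2}+J_{0235}[a_2+a_5]+(1\leftrightarrow2)\right\}.\end{aligned}$$

The second and third terms add up to $2i\pi/\epsilon+\ln^2\kappa-\pi^2-2i\pi\ln s$, and all $\ln^2\kappa$ terms cancel in the sum. We restore the factor $(\mu^2/m_1m_2)^\epsilon$ and omit a finite imaginary part, which does not enter the hard function at this order. The result is

$$B=-\frac{2(1-i\pi)}{\epsilon}-2\Lambda-4+2K, \tag{2.16}$$

$$K=3+\frac{2\pi^2}3+(1+x_2)\ln x_1+(1+x_1)\ln x_2+\ln z_1\ln z_2+\mathrm{Li}_2(z_1)+\mathrm{Li}_2(z_2). \tag{2.17}$$

**The hard coefficient.** We take Mellin moments in $\rho=M^2/s$ and define $L=\ln\bar N$ with $\bar N=Ne^{\gamma_E}$. The one-loop soft function for two incoming triplets or antitriplets and a heavy pair in the representation $R$ is [13]

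$$\tilde s_R=1+\frac{\alpha_s}{4\pi}\left[2C_F\Big((\Lambda+2L)^2+\frac{\pi^2}6\Big)+2C_R(\Lambda+2L+2)\right].$$

We subtract the poles of Eq. (2.3) minimally, square it, and multiply by $\tilde s_R$. The term independent of $L$ is $1+(\alpha_s/\pi)\,\mathcal C_R$, with

$$\boxed{\ \mathcal C_R=c+D_RK,\qquad c=C_F\left(\frac{\pi^2}6+\frac12\ln^2\frac{m_1}{m_2}\right).\ } \tag{2.18}$$

We list its values in Table 1.

| $m_1/m_2$ | $c$ | $K$ | $\mathcal C_{\bar3}$ | $\mathcal C_6$ | $\mathcal C_1$ | $\mathcal C_8$ |
|---|---|---|---|---|---|---|
| 1 | 2.193 | 9.440 | −4.100 | 5.340 | −10.393 | 3.767 |
| 1.5 | 2.303 | 9.332 | −3.918 | 5.413 | −10.139 | 3.858 |
| 2 | 2.514 | 9.130 | −3.573 | 5.557 | −9.660 | 4.035 |

*Table 1: The one-loop coefficients of Eq. (2.18).*

This result passes three checks.

1. The poles of Eqs. (2.5) and (2.16) combine to $-2C_F/\epsilon^2-[2C_F(\Lambda+i\pi)+3C_F+C_R(1-i\pi)]/\epsilon$. This is the universal infrared structure for a heavy state of color $R$ [13, 14], including the phase.
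2. The scale $\Lambda$ cancels in $\mathcal C_R$. It must, because the one-loop running of $|y_1y_2|^2$ compensates the $\delta(1-z)$ terms in the evolution of the two quark densities.
3. For $m_1\gg m_2$ the first line acts as a pair of Wilson lines, so $B$ should lose its dependence on $m_1$. The individual integrals grow like $\ln^2\kappa$, but their sum tends to $\mathrm{Re}\,B=-2/\epsilon-2\ln(\mu^2/m_2^2)+2+5\pi^2/3$.

**Resummation.** Near threshold the cross section factorizes into a hard function and a convolution of soft and Coulomb functions. This was derived up to NNLL accuracy for $S$ waves [15]. The leading-power derivation was extended to $P$ waves in Ref. [16] and applied there at NLL accuracy. Its validity at NNLL accuracy was anticipated in Ref. [17], but treated as unsettled in Ref. [18]. What has to be excluded is a correction of relative order $\beta$. For our process this follows from a selection rule.

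We expand the amplitude in $\beta$, with $\alpha_s/\beta$ counted as order one and with hard and collinear modes integrated out. The relative momentum $\mathbf p$ of the pair and the inverse of its separation $\mathbf r$ scale as $M\beta$. Soft gluon momenta and fields, and the recoil of the pair, scale as $M\beta^2$. A term of order $\beta^n$ therefore has parity $(-1)^n$ under $(\mathbf p,\mathbf r)\to(-\mathbf p,-\mathbf r)$. This parity is conserved by the central Coulomb potential and by the leading soft coupling, which sees only the total color.

The order $\beta^0$ is an $S$-wave operator dressed with Wilson lines, and its coefficient vanishes by helicity conservation. The order $\beta$ is the factorized $P$-wave amplitude, which is odd. The order $\beta^2$ is even. It includes the $D$-wave operator, gluon emission from the production vertex, and the dipole interaction $\mathbf r\cdot g_s\mathbf E$. Even and odd terms do not interfere once we sum over the states of the pair. Soft-quark emission also starts at order $\beta^2$ in the amplitude and leads to a different final state. The first correction to the factorized cross section is thus of relative order $\beta^2$, which is beyond NNLL accuracy.

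We can therefore evolve the soft function from $M/\bar N$ to $M$ with its known anomalous dimensions [13, 19]. With $A=\alpha_s/\pi$, the resummed moments are

$$\boxed{\ \tilde\sigma(N)=\sum_R\frac{\dim R}9\,\big[1+A(\mu)\,\mathcal C_R\big]\,e^{E_R(N)}\int_0^1d\rho\,\rho^{N-1}\sigma_0\,P_R\ } \tag{2.19}$$

$$E_R=\int_{M^2/\bar N^2}^{M^2}\frac{dQ^2}{Q^2}\left[\Gamma\ln\frac{Q^2\bar N^2}{M^2}+\frac{A}2C_R+\frac{A^2}2(C_Fd_1+C_Rd_2)\right]+2L\int_{M^2}^{\mu^2}\frac{dQ^2}{Q^2}\,\Gamma . \tag{2.20}$$

Inside the integrals $A=A(Q)$. The quark cusp anomalous dimension is $\Gamma=C_FA(1+\Gamma_1A+\dots)$, whose three-loop term is given in Ref. [20]. The coefficients are

$$\Gamma_1=\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)C_A-\frac{5n_f}{18},\qquad d_1=\Big(\frac{101}{27}-\frac72\zeta_3\Big)C_A-\frac{14n_f}{27},$$

$$d_2=\Big(\frac{115}{36}-\frac{\pi^2}{12}+\frac{\zeta_3}2\Big)C_A-\frac{11n_f}{18}.$$

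The NLO+NNLL prediction is the NLO result of Ref. [7] plus the inverse transform of Eq. (2.19), with the expansion of the latter through $\mathcal O(\alpha_s)$ subtracted.

It remains to specify the $P$-wave potential factor $P_R$. As in Ref. [18], we keep it through $\mathcal O(\alpha_s^2)$. Let $\xi=\sqrt{x_1x_2}$, $v=\beta/\xi$, $m_r=m_1m_2/M$, $p=m_rv$, and $\beta_0=(11C_A-2n_f)/3$. Then

$$\begin{aligned}P_R={}&1-\frac{\pi D_R\alpha_s}{v}\left\{1+\frac{\alpha_s}{4\pi}\left[\frac{31C_A-10n_f}9+2\beta_0\Big(1+\ln\frac\mu{2p}\Big)\right]\right\}\\&+\Big(1+\frac{\pi^2}3\Big)\frac{D_R^2\alpha_s^2}{v^2}+\frac{\alpha_s^2}3D_R(C_A-2D_R)\ln\beta .\end{aligned} \tag{2.21}$$

The powers of $\alpha_s/v$ come from the $P$-wave Sommerfeld factor $(1+\chi^2)\,2\pi\chi/(e^{2\pi\chi}-1)$, with $\chi=D_R\alpha_s/v$.

The square bracket comes from the one-loop Coulomb potential [21]. At first order, a potential $U$ changes $P_R$ by $2\pi m_r\int dr\,r\,U(r)J_{3/2}(pr)Y_{3/2}(pr)$, where $J_{3/2}$ and $Y_{3/2}$ are Bessel functions. For the momentum-space potential $4\pi D_R\alpha_s(\mu^2/\mathbf q^2)^\delta/\mathbf q^2$ this equals $-\pi\chi\,[1+2\delta(1+\ln(\mu/2p))+\mathcal O(\delta^2)]$. The term linear in $\delta$ gives the coefficient of $\beta_0$.

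The last term of Eq. (2.21) comes from the relativistic corrections. Apart from contact terms, which do not act on a $P$ wave, these are [21]

$$-\frac{(1-3\xi^2)\,\mathbf p^4}{8m_r^3}+\frac{\{\mathbf p^2,U_C\}}{2m_1m_2}+\frac{\alpha_s^2D_R(C_A+2\xi^2D_R)}{4m_rr^2},\qquad U_C=\frac{D_R\alpha_s}r .$$

At short distances the equation of motion replaces $\mathbf p^2$ with $-2m_rU_C$. The three terms then add up to $\alpha_s^2D_R(C_A-2D_R)/(4m_rr^2)$. This shifts the orbital quantum number $l$ by $\delta l=\alpha_s^2D_R(C_A-2D_R)/(4l+2)$ and multiplies the rate by $\beta^{2\delta l}$. Setting $l=1$ gives Eq. (2.21). Setting $l=0$ reproduces Eq. (2.30) of Ref. [21] without its contact term. The equal-mass color-singlet $P$ wave was treated in Ref. [17].

**The NNLO terms.** For $n_f=5$, the color average of Eq. (2.20) has the expansion

$$\begin{aligned}\langle E_R\rangle={}&\tfrac83A\,L(L+1+\Lambda)\\&+A^2\Big[\tfrac{92}{27}L^3+\big(9.717+\tfrac{46}9\Lambda\big)L^2+\big(10.313+9.717\Lambda+\tfrac{23}9\Lambda^2\big)L\Big]+\dots,\end{aligned} \tag{2.22}$$

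with $A=A(\mu)$. At one loop, $E_R-\langle E_R\rangle=2AD_RL$.

We set $\mu=M$ and use Eq. (1.1). The $A^2$ coefficient of $\langle(1+A\mathcal C_R)e^{E_R}\rangle$ is then

$$\tfrac{32}9L^4+\tfrac{284}{27}L^3+\big(13.717+\tfrac83c\big)L^2+\big(10.313+\tfrac83c+\tfrac49K\big)L .$$

To invert the Mellin transform we use the fact that, acting on a term proportional to $\beta^{2b}$, the factor $e^{\theta L}$ becomes $e^{\gamma_E\theta}\beta^{-2\theta}\,\Gamma(b+1)/\Gamma(b+1-\theta)$. For the Born term $b=3/2$. With $X=\frac83-\ln4\beta^2$, and up to constants in the last two cases,

$$L\to X,\quad L^2\to X^2-\psi',\quad L^3\to X^3-3\psi'X,\quad L^4\to X^4-6\psi'X^2+4\psi''X .$$

Here $\psi'=\pi^2/2-40/9$ and $\psi''=448/27-14\zeta_3$ are polygamma functions at $5/2$. For the one-loop Coulomb term $b=1$, so $L\to1-2\ln\beta$. Including Eq. (2.21), we obtain

$$\begin{aligned}\frac{\sigma}{\sigma_0}={}&1+A\Big[\tfrac83(X^2+X)+c-1.308\Big]\\&+A^2\Big[\tfrac{32}9X^4+\tfrac{284}{27}X^3+\big(3.256+\tfrac83c\big)X^2+\big(\tfrac83c+\tfrac49K-7.789\big)X\\&\qquad\quad-\frac{2\pi^2\xi}{9\beta}\big(K+2-4\ln\beta\big)+\frac{2\pi^2\xi^2}{9\beta^2}\Big(1+\frac{\pi^2}3\Big)+\mathcal O(1)\Big],\end{aligned} \tag{2.23}$$

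up to terms that vanish at threshold. This is the $P$-wave counterpart, for asymmetric production, of the $S$-wave formula of Ref. [22].

Coulomb singularities are absent at NLO and first appear at NNLO. The box constant $K$ enters the total cross section at the same order, through both the $1/\beta$ term and the single logarithm. Since only $\langle D_R^2\rangle$ is involved, Eq. (2.23) holds for $qq'$ and $q\bar q'$ initial states alike.

We finally illustrate the size of the effect for $m_1=m_2=m=2$ TeV. For $y_1=y_2=1$, the $S_1$-$R_2$ channels in Table 1 of Ref. [5] contribute 12.1 fb at $m=1.6$ TeV and 0.38 fb at $m=2.4$ TeV. Thus $m^2\sigma$ falls as $(m^2)^{-3.3}$, and the relevant moments are near $N=3$ to $4$. We choose $L=2$, which corresponds to $N\approx4$.

Table 2 shows the factor $(1+Ac)\,e^{\langle E_R\rangle}$, which omits the terms suppressed by $\langle D_R^2\rangle$. We multiply it by $\exp(-2L\int_{m^2}^{\mu^2}\Gamma\,dQ^2/Q^2)$, with $\Gamma$ at two loops. This is the large-$N$ evolution of the parton luminosity times $|y_1y_2|^2$.

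| Accuracy | $\mu=m/2$ | $\mu=m$ | $\mu=2m$ |
|---|---|---|---|
| Born | 1.23 | 1 | 0.83 |
| through $\mathcal O(\alpha_s)$ | 1.34 | 1.28 | 1.19 |
| through $\mathcal O(\alpha_s^2)$ | 1.36 | 1.34 | 1.31 |
| Eq. (2.22) exponentiated | 1.36 | 1.35 | 1.34 |

*Table 2: The moment with $L=2$ in the large-$N$ approximation, normalized to the Born value at $\mu=m$. The inputs are $\alpha_s=0.0868$, $0.0807$, and $0.0754$ at the three scales.*

At $\mu=m$ the new terms raise this moment by about 6% over its $\mathcal O(\alpha_s)$ value. They reduce the scale variation from $+5\%/{-7\%}$ to about $\pm1\%$.

We end with the scope of these results. The calculation uses only the chiral lepton line and the color charges. It therefore applies to every $qq'$ channel of Ref. [6], and to every channel there with a $u\bar d$-type initial state. If a model also permits the crossed lepton exchange, Eq. (2.18) is unchanged, since it is symmetric in the masses and $t=u$ at threshold. One then replaces $\sigma_0\dim R/9$ in Eq. (2.19) with the color-projected Born cross section, and the averages in Eq. (1.1) change accordingly.

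There are also limitations. Equation (2.18) is a direct one-loop result, whereas Eqs. (2.19) and (2.23) also rely on effective-theory factorization, at the level of rigor customary for threshold resummation. We have not computed the two-loop constant, Yukawa loops, or finite-width effects. We have also not performed a convolution with parton densities. Table 2 evaluates our formulas for one moment and neglects $1/N$ terms, so it indicates the size of the correction and is not a hadronic prediction.

## 3 Conclusions

We have computed the one-loop threshold coefficient for asymmetric scalar leptoquark pair production through $t$-channel lepton exchange. It takes the compact form $\mathcal C_R=c+D_RK$ for arbitrary masses and for the antitriplet, sextet, singlet, and octet channels. The constant $K$ comes from gluon exchange between the two colored lines and is absent from the NLO cross section.

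Helicity conservation and a parity selection rule allow this $P$-wave process to be resummed at NNLL accuracy. We have given the resummed cross section and all threshold-enhanced NNLO terms. The mechanism of Ref. [5], so far known at NLO, can now be treated at the same logarithmic accuracy as the QCD driven pair production that it can exceed.
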